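\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An energy proof of $L^p$ estimates for Steklov eigenfunctions]
{An energy proof of the sharp $L^p$ estimates for generalized Steklov eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp interior $L^p$ estimates of Huang--Sire--Wang--Zhang for Steklov eigenfunctions with a bounded boundary potential, in all dimensions and for all $2\le p\le\infty$. Green's formula shows that the harmonic extension is close in $H^1$ to the Poisson semigroup of the boundary. This is enough because Sogge's critical exponent on the boundary equals the Sobolev exponent of the interior. Sogge's spectral cluster estimate for the boundary Laplacian is the only non-elementary input. We also give a short proof of their lower bound for the nodal set, under weaker hypotheses.
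\end{abstract}

\maketitle

\section{Introduction}

Steklov eigenfunctions of high frequency are concentrated in a thin layer along the boundary, and this has been quantified in several ways (see e.g. \cite{HL}, \cite{PST}, \cite{GT}, \cite{WZ}). The purpose of this note is to give a simple proof of one such result, the sharp $L^p$ estimates of Huang--Sire--Wang--Zhang \cite{HSWZ}. We refer to \cite{GP} for background on the Steklov problem.

Let $(\Omega,h)$ be a smooth compact connected Riemannian manifold of dimension $n+1\ge2$, whose boundary $M$ carries the induced metric $g$. Given a real-valued $V\in L^\infty(M)$, we consider solutions $e_\la\in H^1(\Omega)$ of
\[
\Delta_he_\la=0\ \text{ in }\Omega,\qquad \partial_\nu e_\la+Ve_\la=\la e_\la\ \text{ on }M,
\]
where $\nu$ is the outward unit normal. This means that
\begin{equation}\label{weak}
Q(e_\la,\phi):=\int_\Omega\langle\nabla e_\la,\nabla\phi\rangle_h\,dV_h=\int_M(\la-V)e_\la\phi\,dV_g,\qquad \phi\in H^1(\Omega).
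\end{equation}
Real and imaginary parts can be treated separately, so all functions below are real-valued. Let $T:H^{1/2}(M)\to H^1(\Omega)$ be the harmonic extension. The Dirichlet-to-Neumann operator $\D:H^{1/2}(M)\to H^{-1/2}(M)$ is defined by $\langle\D a,b\rangle=Q(Ta,Tb)$. If $f=e_\la|_M$, then \eqref{weak} says that $e_\la=Tf$ and $(\D+V)f=\la f$.

Put $p_c=\frac{2(n+1)}{n-1}$, with $p_c=\infty$ when $n=1$, and
\[
\sigma(p)=\begin{cases}\frac{n-1}2(\frac12-\frac1p),&2\le p\le p_c,\\[2pt]
\frac{n-1}2-\frac np,&p_c\le p\le\infty.\end{cases}
\]
The main result is the following theorem, which is \cite[Theorem 1]{HSWZ}.

\begin{theorem}\label{main}
Suppose that $V\in L^\infty(M)$ and $\la\ge1$. Then
\begin{equation}\label{lp}
\|e_\la\|_{L^p(\Omega)}\ls\la^{\sigma(p)-\frac1p}\|e_\la\|_{L^2(M)},\qquad 2\le p\le\infty.
\end{equation}
\end{theorem}

As shown in \cite{HSWZ}, homogeneous harmonic polynomials on the unit ball saturate \eqref{lp} for every $p$.

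Like the original proof, ours starts from Sogge's theorem \cite{Sogge} on the closed manifold $M$. Let $P=\sqrt{-\Delta_g}$, and let $\chi_k$ be its spectral projection for the interval $[k-1,k)$, $k=1,2,\dots$. The theorem states that
\begin{equation}\label{sogge}
\|\chi_ka\|_{L^p(M)}\ls k^{\sigma(p)}\|a\|_{L^2(M)},\qquad 2\le p\le\infty.
\end{equation}
For $n=1$ this is immediate, since $M$ is a finite union of circles. Neither $\Omega$, $\D$ nor $V$ appears in \eqref{sogge}. Some input of this kind is unavoidable: on a cylinder $[-1,1]\times X$ with $V=0$, separation of variables turns \eqref{lp} into Sogge's bound for the Laplace eigenfunctions of $X$.

In \cite{HSWZ}, the passage from \eqref{sogge} to \eqref{lp} begins with the fact that $\D-P$ is a pseudo-differential operator of order zero. The range $p>p_c$ is reached through heat kernel bounds for $\D+V$, which build on the work of Gimperlein--Grubb \cite{GG}. The factor $\la^{-1/p}$ comes from a Littlewood--Paley decomposition, kernel bounds derived from the Hadamard parametrix, the $L^p$ boundedness of operators of order zero, and an estimate for the Dirichlet problem with $H^{-1/2}$ data. For $V=0$, Wang--Zhang \cite{WZ} later gave another proof, together with finer decay estimates, by constructing a microlocal parametrix for $T$.

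We use none of these tools. The observation which replaces them is that $p_c$ is also the Sobolev exponent in dimension $n+1$:
\begin{equation}\label{sob}
\|w\|_{L^p(\Omega)}\ls\|w\|_{H^1(\Omega)},\qquad 2\le p\le p_c,\quad p<\infty.
\end{equation}
So up to the critical exponent it suffices to approximate $T$ in the energy norm. Choose boundary normal coordinates $(t,x)\in[0,\delta]\times M$, in which $h=dt^2+g_t$ with $g_0=g$. Fix $\eta\in C_0^\infty([0,\delta))$ equal to one near $0$, and define
\[
Ea(t,x)=\eta(t)\,(e^{-tP}a)(x),
\]
extended by zero to the rest of $\Omega$. The key lemma is the following.

\begin{lemma}\label{compare}
For $a\in H^{1/2}(M)$ we have
\begin{align}
\|Ta-Ea\|_{H^1(\Omega)}&\ls\|a\|_{H^{-1/2}(M)},\label{TE}\\
\|(\D-P)a\|_{L^2(M)}&\ls\|a\|_{L^2(M)}.\label{DP}
\end{align}
\end{lemma}

Both bounds are familiar consequences of the pseudo-differential description of $T$ and $\D$ (see \cite[Chapters 7 and 12]{Taylor}). Here they follow from a single application of Green's formula. Comparing $\D$ with $P$ by integration by parts is an idea that goes back to H\"ormander, who used an identity of Rellich type; see Girouard--Karpukhin--Levitin--Polterovich \cite{GKLP} and the references there.

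The two remaining lemmas allow us to sum over the clusters and to pass from $p_c$ to $\infty$.

\begin{lemma}\label{sum}
Let $\la\ge1$ and $f=e_\la|_M$. Then
\[
\sum_{k\ge1}k^\gamma\|\chi_kf\|_{L^2(M)}\ls\la^\gamma\|f\|_{L^2(M)},\qquad -\tfrac12\le\gamma<\tfrac12.
\]
\end{lemma}

\begin{lemma}\label{moser}
If $n\ge2$ and $\la\ge1$, then $\|e_\la\|_{L^\infty(\Omega)}\ls\la^{\frac{n-1}2}\|e_\la\|_{L^{p_c}(\Omega)}$.
\end{lemma}

Lemma \ref{sum} is the usual Cauchy--Schwarz argument for quasimodes, which also underlies the resolvent estimate in \cite[Section 3]{HSWZ}. Lemma \ref{moser} is Moser's iteration \cite{Moser}, keeping track of $\la$. For other sup-norm bounds on Steklov eigenfunctions obtained without microlocal analysis, see e.g. \cite{Salort}, \cite{Muk}.

The second theorem of \cite{HSWZ} concerns the $(n-1)$-dimensional Hausdorff measure $|N_\la|$ of
\[
N_\la=\{x\in M:e_\la(x)=0\}.
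\]
It also has a short proof, which is not needed for Theorem \ref{main}.

\begin{theorem}\label{nodal}
Suppose that $V\in L^\infty(M)$. There is a $\la_0$ such that, for $\la\ge\la_0$ and $e_\la\not\equiv0$,
\[
|N_\la|\gs\la\,\frac{\|e_\la\|_{L^1(M)}^2}{\|e_\la\|_{L^2(M)}^2}\gs\la^{\frac{3-n}2}.
\]
\end{theorem}

The bound $|N_\la|\gs\la^{(3-n)/2}$ was proved by Wang--Zhu \cite{WZhu} for $V=0$ and in \cite[Theorem 2]{HSWZ} for Lipschitz $V$, in both cases assuming that zero is a regular value. Neither assumption is needed here. The restriction to large $\la$ is necessary, since $e_\la\equiv1$ is an eigenfunction when $V$ is constant. The first inequality is the analogue of one of Hezari--Sogge \cite{HS} for Laplace eigenfunctions, and the second follows Sogge--Zelditch \cite{SZ}. Our proof detects the nodal set by smoothing at the scale of the wavelength, an idea used by Steinerberger \cite{St1}, \cite{St2} with the heat flow.

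We prove Lemma \ref{compare} in Section 2, and Lemmas \ref{sum} and \ref{moser} in Section 3. Theorem \ref{main} is deduced in Section 4 and Theorem \ref{nodal} in Section 5. The auxiliary results of \cite{HSWZ}, such as the heat kernel bounds and the comparison of $\|e_\la\|_{L^p(\Omega)}$ with $\|e_\la\|_{L^p(M)}$, are bypassed and not reproved.

We write $X\ls Y$ or $Y\gs X$ if $X\le CY$, where $C$ depends only on $(\Omega,h)$, $\|V\|_{L^\infty}$ and the exponents $p$, $\gamma$. The Sobolev norms on $M$ are $\|a\|_{H^s(M)}=\|(1+P)^sa\|_{L^2(M)}$, and $\langle a,b\rangle$ is the pairing that extends the inner product of $L^2(M)$.

\section{Harmonic extension bounds: proof of Lemma \ref{compare}}

We claim that
\begin{equation}\label{key}
\big|Q(Ea,\phi)-\langle Pa,\phi|_M\rangle\big|\ls\|a\|_{H^{-1/2}(M)}\|\phi\|_{H^1(\Omega)},\qquad a\in H^{1/2}(M),\ \phi\in H^1(\Omega).
\end{equation}
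Let $v=e^{-tP}a$, and let $h_0=dt^2+g$ be the product metric on the collar. Expand $a=\sum a_j\varphi_j$ in an orthonormal basis with $P\varphi_j=\mu_j\varphi_j$. For $\ell=0,1$ we have
\begin{equation}\label{weight}
\int_0^\delta\!\!\int_Mt^{2\ell}\big(v^2+|dv|_{h_0}^2\big)\,dV_g\,dt
=\sum_ja_j^2(1+2\mu_j^2)\int_0^\delta t^{2\ell}e^{-2t\mu_j}\,dt\ls\|a\|_{H^{1/2-\ell}(M)}^2.
\end{equation}
The case $\ell=0$ shows that $E:H^{1/2}(M)\to H^1(\Omega)$ is bounded. So in proving \eqref{key} we may assume that the expansion of $a$ is finite.

The function $v$ is harmonic for $h_0$, and $-\partial_tv=Pa$ at $t=0$. Green's formula and the definition of $Q$ give
\[
\langle Pa,\phi|_M\rangle=\int\langle dv,d(\eta\phi)\rangle_{h_0}\,dV_{h_0},\qquad
Q(Ea,\phi)=\int\langle d(\eta v),d\phi\rangle_h\,dV_h,
\]
with both integrals taken over the collar. We have $h-h_0=O(t)$, and also $\eta'(t)=O(t)$ because $\eta'$ vanishes near $0$. Hence the two integrals differ by at most
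\[
C\int t\,\big(|v|+|dv|_{h_0}\big)\big(|\phi|+|d\phi|_{h_0}\big)\,dV_{h_0}.
\]
The claim follows from the Cauchy--Schwarz inequality and \eqref{weight} with $\ell=1$.

We now make two choices of $\phi$. Note that $w=Ea-Ta$ lies in $H_0^1(\Omega)$, so it is $Q$-orthogonal to every harmonic function in $H^1(\Omega)$. By Poincar\'e's inequality and \eqref{key} with $\phi=w$,
\[
\|w\|_{H^1(\Omega)}^2\ls Q(w,w)=Q(Ea,w)\ls\|a\|_{H^{-1/2}(M)}\|w\|_{H^1(\Omega)}.
\]
This is \eqref{TE}. Next take $\phi=Tb$ with $b\in H^{1/2}(M)$. Since $Q(Ea,Tb)=Q(Ta,Tb)=\langle\D a,b\rangle$, we get
\[
|\langle(\D-P)a,b\rangle|\ls\|a\|_{H^{-1/2}(M)}\|b\|_{H^{1/2}(M)}.
\]
Thus $\D-P$ extends to a bounded operator on $H^{-1/2}(M)$. The left side is symmetric in $a$ and $b$, so $\D-P$ is also bounded on $H^{1/2}(M)$. Interpolation between these two weighted $\ell^2$ spaces gives \eqref{DP}. \qed

\section{Global eigenfunction estimates: proofs of Lemmas \ref{sum} and \ref{moser}}

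From now on we write $u=e_\la$, $f=u|_M$ and $f_k=\chi_kf$, and we normalize $\|f\|_{L^2(M)}=1$.

\begin{proof}[Proof of Lemma \ref{sum}]
By \eqref{DP}, the function $(P-\la)f=-(\D-P)f-Vf$ has $L^2$ norm $O(1)$. Therefore
\[
\sum_{k\ge1}(1+|k-\la|)^2\|f_k\|_{L^2(M)}^2\ls1,
\]
and the Cauchy--Schwarz inequality yields
\[
\Big(\sum_{k\ge1}k^\gamma\|f_k\|_{L^2(M)}\Big)^2\ls\sum_{k\ge1}\frac{k^{2\gamma}}{(1+|k-\la|)^2}\ls\la^{2\gamma}.
\]
In the last sum, each term with $k<\la/2$ is $O(\la^{2\gamma-1})$, because $k^{2\gamma}\le k^{2\gamma+1}\le\la^{2\gamma+1}$. The terms with $\la/2\le k\le2\la$ add up to $O(\la^{2\gamma})$. The remaining terms are $O(k^{2\gamma-2})$ and add up to $O(\la^{2\gamma-1})$, because $\gamma<\frac12$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{moser}]
Applying the divergence theorem to $w^2X$, where $X$ is a smooth vector field equal to $\nu$ on $M$, we obtain the trace inequality
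\begin{equation}\label{trace}
\|w\|_{L^2(M)}^2\ls\|w\|_{L^2(\Omega)}\|w\|_{H^1(\Omega)},\qquad w\in H^1(\Omega).
\end{equation}
For $q\ge2$ and $L>0$, set
\[
m=\min(|u|,L),\qquad w=m^{\frac q2-1}u,\qquad \phi=m^{q-2}u.
\]
The constants below are independent of $q$ and $L$. Both $w$ and $\phi$ are Lipschitz functions of $u$, so they belong to $H^1(\Omega)$, and $u\phi=w^2$. By the chain rule, $|\nabla w|^2=c\,\langle\nabla u,\nabla\phi\rangle_h$ almost everywhere, where $c=\frac{q^2}{4(q-1)}$ on $\{|u|<L\}$ and $c=1$ elsewhere. In both cases $0<c\le q$. So \eqref{weak} and \eqref{trace} give
\[
\|\nabla w\|_{L^2(\Omega)}^2\le q\int_M(\la-V)w^2\,dV_g\ls q\la\|w\|_{L^2(\Omega)}\|w\|_{H^1(\Omega)}.
\]
It follows that $\|w\|_{H^1(\Omega)}\ls q\la\|w\|_{L^2(\Omega)}$. Apply \eqref{sob} with $p=p_c$ and let $L\to\infty$. With $\kappa=\frac{p_c}2=\frac{n+1}{n-1}$, monotone convergence gives
\[
\|u\|_{L^{\kappa q}(\Omega)}\le(Cq\la)^{2/q}\|u\|_{L^q(\Omega)}.
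\]
We iterate this with $q=2\kappa^j$, $j=1,2,\dots$. Since $\sum_{j\ge1}\kappa^{-j}=\frac{n-1}2$ and $\sum_{j\ge1}j\kappa^{-j}<\infty$,
\[
\|u\|_{L^\infty(\Omega)}\le\prod_{j\ge1}(2C\kappa^j\la)^{\kappa^{-j}}\,\|u\|_{L^{p_c}(\Omega)}\ls\la^{\frac{n-1}2}\|u\|_{L^{p_c}(\Omega)}.\qedhere
\]
\end{proof}

\section{Interior eigenfunction estimates}

\begin{proof}[Proof of Theorem \ref{main}]
Since $f=\sum f_k$ in $H^{1/2}(M)$, we have $u=\sum Tf_k$ in $H^1(\Omega)$.

\smallskip
\noindent\textbf{Case 1}: $2\le p\le p_c$ and $p<\infty$. In this range $\gamma=\sigma(p)-\frac1p$ lies in $[-\frac12,0]$. The function $e^{-tP}f_k$ is in the range of $\chi_k$, so \eqref{sogge} applies to it for each $t$, and
\[
\|Ef_k\|_{L^p(\Omega)}\ls k^{\sigma(p)}\Big(\int_0^\delta e^{-pt(k-1)}\,dt\Big)^{1/p}\|f_k\|_{L^2(M)}\ls k^\gamma\|f_k\|_{L^2(M)}.
\]
By \eqref{sob} and \eqref{TE}, the error satisfies the same bound:
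\[
\|Tf_k-Ef_k\|_{L^p(\Omega)}\ls k^{-\frac12}\|f_k\|_{L^2(M)}\le k^\gamma\|f_k\|_{L^2(M)}.
\]
Summing in $k$ by Lemma \ref{sum}, we obtain $\|u\|_{L^p(\Omega)}\ls\la^\gamma$.

\smallskip
\noindent\textbf{Case 2}: $n\ge2$ and $p_c<p\le\infty$. Since $\sigma(p_c)=1/p_c$, Case 1 gives $\|u\|_{L^{p_c}(\Omega)}\ls1$. By Lemma \ref{moser},
\[
\|u\|_{L^p(\Omega)}\le\|u\|_{L^{p_c}(\Omega)}^{p_c/p}\|u\|_{L^\infty(\Omega)}^{1-p_c/p}\ls\la^{\frac{n-1}2-\frac{n+1}p}=\la^{\sigma(p)-\frac1p}.
\]

\smallskip
\noindent\textbf{Case 3}: $n=1$ and $p=\infty$. The maximum principle, \eqref{sogge} and Lemma \ref{sum} give
\[
\|u\|_{L^\infty(\Omega)}\le\sum_k\|f_k\|_{L^\infty(M)}\ls\sum_k\|f_k\|_{L^2(M)}\ls1.\qedhere
\]
\end{proof}

\section{Size of the nodal set}

In this section we prove Theorem \ref{nodal}. We need one more standard fact. Weak solutions of a uniformly elliptic equation in divergence form, with a homogeneous Robin condition whose coefficient is bounded, are H\"older continuous up to the boundary (see e.g. \cite{GR}, \cite{Nittka}). We use it, in boundary charts, only to know that $f$ is continuous.

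We may assume that $|N_\la|<\infty$. Let $S=\sgn f$. Fix a finite smooth partition of unity $\psi_j\ge0$ subordinate to coordinate charts of $M$, and a smooth $\rho\ge0$ of integral one supported in the unit ball of $\mathbb R^n$. For $0<r\le r_0$, where $r_0$ is small and depends only on $(\Omega,h)$ and these choices, define
\[
S_r(x)=\sum_j\psi_j(x)\int_{\mathbb R^n}S(x-ry)\rho(y)\,dy,
\]
the $j$-th term being computed in the $j$-th chart. Then $S_r$ is smooth, $|S_r|\le1$ and $\|S_r\|_{C^2(M)}\ls r^{-2}$.

\begin{lemma}\label{sign}
For $0<r\le r_0$ we have
\[
\|S-S_r\|_{L^2(M)}^2\ls r|N_\la|,\qquad \|\D S_r\|_{L^\infty(M)}\ls r^{-1}.
\]
\end{lemma}

\begin{proof}
Fix $j$ and $|y|\le1$. If $x\in\supp\psi_j$ and $S(x)\ne S(x-ry)$, then the segment from $x$ to $x-ry$ meets $N_\la$ within a fixed compact subset of the chart. Given $\eps>0$, cover that part of $N_\la$ by balls of radii $r_i\le r$ with $\sum r_i^{n-1}\ls|N_\la|+\eps$. The points $x$ whose segment meets the $i$-th ball form a set of volume $O(r\,r_i^{n-1})$. Summing in $i$ and letting $\eps\to0$, we find
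\[
\int_{\supp\psi_j}|S(x)-S(x-ry)|^2\,dx\ls r|N_\la|.
\]
The first bound follows from Minkowski's inequality.

For the second we use a barrier in the strip $0\le t\le r$, where $\Delta_h=\partial_t^2+O(1)\partial_t+\Delta_{g_t}$. The function $W(t,x)=(TS_r)(t,x)-S_r(x)$ is smooth up to the boundary and vanishes at $t=0$. It satisfies $|\Delta_hW|=|\Delta_{g_t}S_r|\ls r^{-2}$, and $|W|\le2$ by the maximum principle. The function $\beta(t)=t(2r-t)/r^2$ has $\beta(0)=0$, $\beta(r)=1$ and $\Delta_h\beta\le-r^{-2}$ if $r_0$ is small. Hence, for a large constant $C$, both functions $C\beta\pm W$ are superharmonic in the strip and nonnegative on its boundary. Therefore $|W|\le C\beta\le2Ct/r$, and $|\D S_r|=|\partial_tW(0,\cdot)|\le2C/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodal}]
By the symmetry of $\D$ and Lemma \ref{sign}, there is a constant $C_1>0$ such that
\[
\la\langle f,S_r\rangle=\langle f,(\D+V)S_r\rangle\le C_1r^{-1}\|f\|_{L^1(M)},\qquad 0<r\le r_0.
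\]
Take $r=2C_1/\la$, which is allowed for $\la\ge\la_0=\max(1,2C_1/r_0)$. Since $\langle f,S\rangle=\|f\|_{L^1(M)}$ and $\|f\|_{L^2(M)}=1$,
\[
\tfrac12\|f\|_{L^1(M)}\le\langle f,S-S_r\rangle\le\|S-S_r\|_{L^2(M)}\ls\big(\la^{-1}|N_\la|\big)^{1/2}.
\]
This is the first inequality. For the second, \eqref{sogge} and Lemma \ref{sum} with $\gamma=\sigma(p_c)=\frac{n-1}{2(n+1)}$ give $\|f\|_{L^{p_c}(M)}\ls\la^{\frac{n-1}{2(n+1)}}$. By H\"older's inequality,
\[
1=\|f\|_{L^2(M)}^{\frac{n+3}2}\le\|f\|_{L^1(M)}\|f\|_{L^{p_c}(M)}^{\frac{n+1}2}\ls\la^{\frac{n-1}4}\|f\|_{L^1(M)},
\]
so that $\la\|f\|_{L^1(M)}^2\gs\la^{\frac{3-n}2}$.
\end{proof}

\end{document}
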